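\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Lip}{{\mathrm{Lip}}_0}
\newcommand{\SA}{\operatorname{SNA}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dens}{\operatorname{dens}}
\newcommand{\W}{\mathcal W}
\newcommand{\N}{\mathbb N}
\newcommand{\cB}{\overline B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Banach spaces in $\SA(M)$]{Which Banach spaces consist of strongly norm-attaining Lipschitz functions?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every infinite complete separable metric space $M$, we determine the Banach spaces that embed into $\SA(M)$ after a bi-Lipschitz change of metric. They are the separable isomorphically polyhedral spaces if $M\times M$ has the small ball property, and all spaces with separable dual otherwise. We also solve the problem when the density of $M$ satisfies $\kappa^{\aleph_0}=\kappa$. As a consequence, we answer in the negative the question of V.~Kadets and \'O.~Rold\'an on the small ball property.
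\end{abstract}

\maketitle

\section{Introduction}

Let $(M,d)$ be a metric space with a base point $0$. We write $\Lip(M)$ for the Banach space of real Lipschitz functions on $M$ that vanish at $0$, normed by the Lipschitz constant. A function $f\in\Lip(M)$ \emph{strongly attains its norm} if $f(x)-f(y)=\|f\|\,d(x,y)$ for some $x\neq y$. The set of these functions is denoted by $\SA(M)$, or by $\SA(M,d)$ when the metric has to be specified.

Kadets and Rold\'an \cite{KR} began the study of the Banach spaces contained in $\SA(M)$. They observed that every Banach space $Y$ embeds into $\SA(B_{Y^*})$, and they found two restrictions on a closed subspace $Y\subseteq\SA(M)$. If $M$ is separable, then so is $Y^*$. If $M$ is $\sigma$-precompact, then $Y$ is separable and isomorphically polyhedral.

They ended with three questions. Avil\'es, Mart\'inez-Cervantes, Rueda Zoca and Tradacete \cite{AMRT} answered the first two by finding an isomorphic copy of $c_0$ in $\SA(M)$ for every infinite complete $M$. Isometric copies of $c_0$ and $c_0(\Gamma)$ were then studied in \cite{DMQR,CJLR}. These results do not say when $\SA(M)$ contains a space such as $\ell_2$, which is not isomorphically polyhedral.

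The third question addresses this point. A metric space has the \emph{small ball property} \cite{BK} if, for every $\varepsilon>0$, it can be covered by a sequence of balls whose radii are at most $\varepsilon$ and tend to $0$. This is weaker than being $\sigma$-precompact.

\begin{question}\cite[Question 3]{KR}
If $M$ has the small ball property, must every closed subspace of $\SA(M)$ be separable and isomorphically polyhedral?
\end{question}

We show that the answer is negative, and we identify the condition that should replace the small ball property. All the hypotheses above, as well as the isomorphism class of $\Lip(M)$, are bi-Lipschitz invariants. It is therefore natural to allow a bi-Lipschitz change of metric, just as one allows renormings in the linear theory \cite{BG}. Call a Banach space \emph{$M$-admissible} if it is isomorphic to a subspace of $\SA(M,\rho)$ for some metric $\rho$ bi-Lipschitz equivalent to $d$.

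\begin{maintheorem}
Let $M$ be an infinite complete metric space and let $Y$ be a Banach space.
\begin{enumerate}
\item If $M\times M$ has the small ball property, then $Y$ is $M$-admissible if and only if it is separable and isomorphically polyhedral.
\item If $M$ is separable and $M\times M$ fails the small ball property, then $Y$ is $M$-admissible if and only if $Y^*$ is separable.
\item If $\dens M=\kappa=\kappa^{\aleph_0}$, then $Y$ is $M$-admissible if and only if it has an equivalent norm with a James boundary of cardinality at most $\kappa$.
\end{enumerate}
In each case a single metric $\rho$ works for all admissible spaces. In case {\rm(2)} the embeddings are isometric.
\end{maintheorem}

Thus the two restrictions found in \cite{KR} describe the only two classes that occur for separable $M$. If one non-polyhedral space is admissible, then so is every space with separable dual. The square in the statement cannot be dropped: there is a complete space with the small ball property for which $\SA(M)$ contains isometric copies of all Banach spaces with separable dual (Corollary \ref{cor:question}).

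For many spaces no change of metric is needed. Theorem \ref{theo:concave} gives the conclusion of (2) for every H\"older metric $d^\theta$, $0<\theta<1$, on a complete separable space that fails the small ball property. In general, however, some change is necessary (Remark \ref{rem:c0}).

The substance of the Main Theorem lies in (2), whose proof has three steps. First we show that a separable space failing the small ball property contains an infinitely branching tree of subsets, with uniform separation among siblings (Theorem \ref{theo:tree}). This is a metric counterpart of the theorems of Spinas \cite{S} and Brendle, Hjorth and Spinas \cite{BHS} on dominating subsets of the Baire space, from which we take the idea of a uniform tree. Next we use such a tree in $M\times M$ to build a Lipschitz map $u$ from $M$ into any separable Banach space such that $u(M)-u(M)$ contains a ball (Theorem \ref{theo:differences}). Finally we apply this to a suitable renorming of $\ell_1$ and define the new metric by means of $u$.

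\section{Notation and preliminary results}

Banach spaces are real. We write $B_Z$ and $S_Z$ for the closed unit ball and the unit sphere of $Z$. In a metric space, $B(x,r)$ and $\cB(x,r)$ are the open and closed balls, and $\cB(F,r)=\bigcup_{x\in F}\cB(x,r)$. Products carry the maximum metric. The base point plays no role, since we may subtract constants.

It is immediate that the small ball property holds for compact sets, implies separability, and passes to subsets, countable unions and uniformly continuous images.

A set $B\subseteq B_{Y^*}$ is a (James) \emph{boundary} of $Y$ if for each $y\in Y$ there is $b\in B$ with $b(y)=\|y\|$. We use two classical results.
\begin{enumerate}
\item[(A)] If $Y$ has a norm-separable boundary, then $Y^*$ is separable (Godefroy; see \cite[Corollary 3.125]{FHHMZ}).
\item[(B)] A separable Banach space is isomorphically polyhedral if and only if it has an equivalent norm with a countable boundary (Fonf; see \cite{F}).
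\end{enumerate}

The first lemma gives the necessary conditions. It follows the approach of \cite{KR}, and the renorming in its proof is an idea of Fonf.

\begin{lemma}\label{lemma:necessary}
Let $Y\subseteq\SA(M)$ be a nonzero closed subspace. Let $A\subseteq M\times M$ be such that every $f\in Y$ strongly attains its norm at a pair in $A$. Then $Y$ has a boundary that is a continuous image of a subset of $A$. If $A$ has the small ball property, then $Y$ is separable and isomorphically polyhedral.
\end{lemma}

\begin{proof}
For $x\neq y$ define $m_{xy}\in Y^*$ by $m_{xy}(f)=(f(x)-f(y))/d(x,y)$. Then $B=\{m_{xy}:(x,y)\in A,\ x\ne y\}$ is a boundary. Moreover,
$$\|m_{xy}-m_{x'y'}\|\leq 2\,\frac{d(x,x')+d(y,y')}{d(x,y)},$$
so the map $(x,y)\mapsto m_{xy}$ is Lipschitz on each set $\{d(x,y)\geq1/k\}$.

If $A$ has the small ball property, then so does $B$. Cover $B$ by balls $\cB(b_n,r_n)$ with $b_n\in B$, $0<r_n\leq1/4$ and $r_n\to0$, and put
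$$|f|=\sup_n\,(1+2r_n)|b_n(f)|.$$
If $\|f\|=1$, then $b_n(f)\geq1-r_n$ for some $n$, so $|f|\geq(1+2r_n)(1-r_n)>1$. On the other hand, $\limsup_n(1+2r_n)|b_n(f)|\leq1$. Hence the supremum is attained, and $|\cdot|$ is an equivalent norm with a countable boundary. Now apply (A) and (B).
\end{proof}

The next lemma produces all our embeddings.

\begin{lemma}\label{lemma:embed}
Let $Y$ be a Banach space with a boundary $B\subseteq S_{Y^*}$.
\begin{enumerate}
\item Suppose that $v\colon M\to Y^*$ is $1$-Lipschitz, and that for each $b\in B$ there are $x\neq y$ with $v(x)-v(y)=d(x,y)\,b$. Then $Y$ embeds isometrically into $\SA(M)$.
\item Let $Z$ be a Banach space, $S\subseteq S_Z$, and $u\colon M\to Z$ a Lipschitz map. Suppose that for each $z\in S$ there are $x\ne y$ and $t\geq d(x,y)$ with $u(x)-u(y)=tz$. Put
$$\rho(x,y)=\max\{d(x,y),\|u(x)-u(y)\|\}.$$
Then $\rho$ is bi-Lipschitz equivalent to $d$. If there is an operator $Q\colon Z\to Y^*$ with $\|Q\|\leq1$ and $Q(S)\supseteq B$, then $Y$ embeds isometrically into $\SA(M,\rho)$.
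\end{enumerate}
\end{lemma}

\begin{proof}
For (1), send $w\in Y$ to the function $\langle v(\cdot)-v(0),w\rangle$. Its norm is at most $\|w\|$, and this value is attained at the pair given by any $b\in B$ with $b(w)=\|w\|$. For (2), apply (1) to $v=Q\circ u$ and the metric $\rho$. At the pairs in the hypothesis we have $\rho(x,y)=t$.
\end{proof}

We say that maps are \emph{disjoint} if the sets where they do not vanish are pairwise disjoint. A sum of disjoint $L$-Lipschitz maps is $2L$-Lipschitz, because at most two summands are nonzero at any given pair of points. For $c\in M$ and $r>0$, put
$$h_{c,r}=\max\{0,\min\{1,\,2-d(\cdot,c)/r\}\}.$$
This function is $(1/r)$-Lipschitz, equals $1$ on $\cB(c,r)$, and vanishes outside $B(c,2r)$. Its \emph{level} is the integer $l$ with $2^l\leq r<2^{l+1}$.

\begin{lemma}\label{lemma:bumps}
Consider functions $h_{c_i,r_i}$ with $\sup_i r_i<\infty$, such that those of any one level are disjoint. Let $z_i$ be vectors of a Banach space with $\|z_i\|\leq2r_i^2$. Then $\sum_i h_{c_i,r_i}z_i$ is bounded and Lipschitz.
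\end{lemma}

\begin{proof}
The terms of level $l$ add up to a map that is bounded by $2^{2l+3}$ and is $2^{l+3}$-Lipschitz. The levels are bounded above, so both estimates are summable.
\end{proof}

\section{Main results}

We begin with the trees. An \emph{$r$-splitting} in a metric space $X$ is a sequence $(C_n)_{n\in\N}$ of nonempty subsets such that
$$\diam C_n\leq r\quad\text{and}\quad d(C_n,C_m)\geq20r\quad(n\neq m).$$
Finite sequences of positive integers are called \emph{nodes}. The \emph{children} of a node $s$ are the nodes $s^\frown n$, and $t^-$ denotes the parent of $t$. A \emph{uniform tree} in $X$ consists of sets $C_s$ and numbers $r_s>0$ such that $C_\emptyset=X$ and, for every node $s$,
\begin{enumerate}
\item[(T1)] $(C_{s^\frown n})_n$ is an $r_s$-splitting formed by subsets of $C_s$;
\item[(T2)] $\inf_n r_{s^\frown n}>0$.
\end{enumerate}

By (T1), $r_t\leq r_{t^-}/20$ and $\diam C_t\leq20^{1-|t|}r_\emptyset$ for $t\neq\emptyset$. If $X$ is complete, the closures of the sets along a branch therefore meet in one point, which we call the \emph{limit point} of the branch. We may \emph{prune} a tree by deleting nodes together with their descendants. If every remaining node keeps infinitely many children, the result is again a uniform tree after relabelling.

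Condition (T2) is used in the following way.

\begin{lemma}\label{lemma:branch}
Fix a uniform tree and a separable Banach space $Z$. For every node $s$, let $\{w_{s^\frown n}:n\in\N\}$ be a dense subset of $r_s^2B_Z$. Then for every $s$ and every $z\in r_s^2B_Z$ there is a branch $s=t_0,t_1,t_2,\dots$ with $z=\sum_{k\geq1}w_{t_k}$.
\end{lemma}

\begin{proof}
By (T2) and density, $s$ has a child $t_1$ with $\|z-w_{t_1}\|\leq r_{t_1}^2$. Repeat with $t_1$ and $z-w_{t_1}$, and note that $r_{t_k}\to0$.
\end{proof}

To find uniform trees we use a rank argument. For each ordinal $\alpha$ and each $\rho>0$ we define a family $\W^\alpha_\rho$ of subsets of $X$. The family $\W^0_\rho$ consists of all nonempty sets. For $\alpha\geq1$, we put $A\in\W^\alpha_\rho$ if for every $\beta<\alpha$ there are $r\geq\rho$, $\tau>0$ and an $r$-splitting formed by subsets of $A$ that all belong to $\W^\beta_\tau$. These families are closed under supersets, and they decrease as $\alpha$ or $\rho$ increases.

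We will repeatedly use the following observation.
\begin{enumerate}
\item[(G)] Let $\mathcal C$ be a family of nonempty sets, and suppose that $A$ contains no $r$-splitting with members in $\mathcal C$. Then there is a finite set $F$ such that each $C\in\mathcal C$ with $C\subseteq A$ and $\diam C\leq r$ lies in $\cB(z,22r)$ for some $z\in F$.
\end{enumerate}
Indeed, choose such sets $C$ one after another at mutual distances at least $20r$. The process must stop, and we form $F$ by taking one point from each chosen set.

From now on $L=2000$.

\begin{lemma}\label{lemma:shrink}
If $A\in\W^\alpha_\sigma\setminus\W^\alpha_\rho$, then $A$ has a subset of diameter at most $L\rho$ that belongs to $\W^\alpha_\sigma$.
\end{lemma}

\begin{proof}
Necessarily $\alpha\geq1$. Since $A\notin\W^\alpha_\rho$, there is $\beta<\alpha$ such that
\begin{equation}\label{eq:nosplit}
\text{$A$ contains no $r$-splitting with members in $\W^\beta_\tau$, for any $r\geq\rho$, $\tau>0$.}
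\end{equation}
Let $\beta\leq\gamma<\alpha$. The set $A$ contains an $r$-splitting with $r\geq\sigma$ whose members belong to some $\W^\gamma_\tau\subseteq\W^\beta_\tau$. By \eqref{eq:nosplit}, $r<\rho$. By (G) at scale $\rho$, infinitely many of these members lie in one ball of radius $22\rho$. Their union $E_\gamma$ has diameter at most $44\rho$ and belongs to $\W^{\gamma+1}_\sigma\subseteq\W^\beta_\sigma$.

Now apply (G) at scale $44\rho$ to the family $\W^\beta_\sigma$. We obtain finitely many balls of radius $968\rho$ such that each $E_\gamma$ lies in one of them. One of these balls contains $E_\gamma$ for a cofinal set of $\gamma<\alpha$. Its intersection with $A$ belongs to $\W^\alpha_\sigma$.
\end{proof}

\begin{theorem}\label{theo:tree}
Every separable metric space $X$ that fails the small ball property has a uniform tree.
\end{theorem}

\begin{proof}
Let $\varepsilon>0$ witness the failure of the small ball property, and put $\delta_k=\varepsilon/k$. Call a set \emph{$m$-small} if it is contained in $\bigcup_{k\geq m}\cB(F_k,\delta_k)$ for some finite sets $F_k$. Then $X$ is not $1$-small. We prove by induction on $\alpha$ that
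\begin{equation}\label{eq:small}
A\notin\W^\alpha_\rho\ \text{ and }\ \delta_m\geq L\rho\quad\Longrightarrow\quad A\text{ is $m$-small}.
\end{equation}
For $\alpha=0$ the set $A$ is empty. Let $\alpha\geq1$, and take $\beta<\alpha$ as in \eqref{eq:nosplit}. Put $\eta=\rho/L$, and $\sigma_j=\delta_j/L$ for $j\geq m$.

By (G) at scale $44\rho$, there is a finite set $F$ such that $A'=A\setminus\cB(F,968\rho)$ has no subset of diameter at most $44\rho$ in $\W^\beta_\eta$. By (G) at scale $\rho$, for each $j\geq m$ there is a finite set $G_j$ such that $A_j=A'\setminus\cB(G_j,22\rho)$ has no subset of diameter at most $\rho$ in $\W^\beta_{\sigma_j}$.

\medskip
\underline{Claim}: every $E\subseteq A_j$ with $\diam E\leq44\rho$ is $j$-small.
\medskip

We know that $E\notin\W^\beta_\eta$. If $E$ belonged to $\W^\beta_{\sigma_j}$, Lemma \ref{lemma:shrink} would give a subset of diameter at most $L\eta=\rho$ in $\W^\beta_{\sigma_j}$, which is impossible. So $E\notin\W^\beta_{\sigma_j}$, and the induction hypothesis proves the claim.

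The set $A$ is covered by the following sets:
\begin{itemize}
\item $\cB(F\cup G_m,968\rho)$, which is $m$-small because $\delta_m\geq L\rho$;
\item for each $j\geq m$, the finitely many sets $A_j\cap\cB(z,22\rho)$ with $z\in G_{j+1}$, which are $j$-small by the claim;
\item the set $\bigcap_{j\geq m}A_j$. By separability it is a union of sets $E_j$, $j\geq m$, of diameter at most $44\rho$, and $E_j$ is $j$-small by the claim.
\end{itemize}
Merge all the corresponding covers. For each $k$, only finitely many of them use balls of radius $\delta_k$. Hence $A$ is $m$-small, and \eqref{eq:small} is proved.

It follows that $X\in\W^\alpha_{\delta_1/L}$ for every $\alpha$. Since the families decrease, there is $\alpha$ with $\W^{\alpha+1}_\rho=\W^\alpha_\rho$ for all $\rho>0$. For this $\alpha$, each member of $\W^\alpha_\rho$ contains an $r$-splitting with $r\geq\rho$ whose members lie in a common $\W^\alpha_\tau$. Starting from $X$ and iterating, we obtain a uniform tree.
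\end{proof}

We now apply this in $M\times M$. The difficulty is that sets which are far apart in the tree may have overlapping projections on $M$, so a function attached to one node also acts on other branches. We will make these interactions small and then remove them by solving a linear system.

\begin{theorem}\label{theo:differences}
Let $M$ be a complete separable metric space. Let $U,V\subseteq M$ be closed sets such that $\diam(U\times V)\leq d(U,V)$ and $U\times V$ fails the small ball property. Then for every separable Banach space $Z$ there is a Lipschitz map $u\colon M\to Z$ with $B_Z\subseteq u(U)-u(V)$.
\end{theorem}

\begin{proof}
Take a uniform tree in $X=U\times V$, and choose points $p_s\in C_s$. For a map $h$ on $M$, write $\tilde h(x,y)=h(x)-h(y)$.

\medskip
\underline{Step 1}: the functions $h_t$.
\medskip

For each $s$, the points $p_{s^\frown n}$ are $20r_s$-separated. By Ramsey's theorem we may prune the tree so that, for each $s$, either their first coordinates or their second coordinates are $20r_s$-separated. For a child $t$ of $s$, let $c_t$ be that coordinate of $p_t$. Put $h_t=h_{c_t,r_s}$ in the first case and $h_t=-h_{c_t,r_s}$ in the second, and put $a_t=r_s^2$. Since $2r_s<d(U,V)$, we have
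\begin{equation}\label{eq:one}
\tilde h_t=1\quad\text{on }C_t.
\end{equation}
The functions attached to the children of one node are disjoint.

\medskip
\underline{Step 2}: the functionals $E_s$.
\medskip

Fix a free ultrafilter $\mathcal U$ on $\N$. For a bounded Lipschitz function $\varphi$ on $X$, define
$$E^0_s\varphi=\varphi(p_s),\qquad E^{k+1}_s\varphi=\lim_{n\to\mathcal U}E^k_{s^\frown n}\varphi.$$
By induction, $|E^{k+1}_s\varphi-E^k_s\varphi|\leq\operatorname{Lip}(\varphi)\sup_{|t|\geq k}\diam C_t$. These bounds are summable, so $E^k_s\varphi$ converges as $k\to\infty$, uniformly in $s$. The limit $E_s\varphi$ is linear in $\varphi$ and satisfies
\begin{equation}\label{eq:mean}
\inf_{C_s}\varphi\leq E_s\varphi\leq\sup_{C_s}\varphi,\qquad E_s\varphi=\lim_{n\to\mathcal U}E_{s^\frown n}\varphi.
\end{equation}
If $(g_i)$ are disjoint Lipschitz functions on $M$ bounded by $1$, then applying \eqref{eq:mean} to finite sums $\sum\pm\tilde g_i$ gives
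\begin{equation}\label{eq:sum}
\sum_i|E_s\tilde g_i|\leq2.
\end{equation}
For nodes $t,t'\neq\emptyset$, put $\nu(t,t')=E_t\tilde h_{t'}-E_{t^-}\tilde h_{t'}$. For fixed $s$ and $t$, as $n\to\mathcal U$,
\begin{equation}\label{eq:limits}
\nu(s^\frown n,t)\to0,\qquad\nu(t,s^\frown n)\to0,\qquad\nu(s^\frown n,s^\frown n)\to1.
\end{equation}
The first limit follows from \eqref{eq:mean}, the second from \eqref{eq:sum}, and the third from \eqref{eq:one} and \eqref{eq:sum}.

\medskip
\underline{Step 3}: selection of a subtree.
\medskip

We select nodes $t_1,t_2,\dots$, each a child of $\emptyset$ or of an earlier one. By the usual bookkeeping, we let $\emptyset$ and every selected node serve infinitely often as the parent. When selecting $t_j$ we require, for all $i<j$:
\begin{enumerate}
\item[(i)] $|\nu(t_j,t_j)-1|\leq1/4$;
\item[(ii)] $a_{t_i}|\nu(t_j,t_i)|\leq2^{-i-2}a_{t_j}$ and $a_{t_j}|\nu(t_i,t_j)|\leq2^{-j-2}a_{t_i}$;
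\item[(iii)] if $h_{t_i}$ and $h_{t_j}$ have the same level $l$, then $d(c_{t_i},c_{t_j})\geq8\cdot2^l$.
\end{enumerate}
The number $a_{t_j}$ and the level of $h_{t_j}$ depend only on the parent. Hence (i) and (ii) hold for $\mathcal U$-almost all children, by \eqref{eq:limits}. In (iii), each $i$ excludes at most one child, because the centres attached to the children are $20\cdot2^l$-separated. So the selection is possible.

Let $T$ be the set of selected nodes. Together with $\emptyset$ it forms a uniform tree. We keep the functionals $E_s$ of Step 2. By (iii), the functions $h_t$, $t\in T$, of any one level are disjoint.

\medskip
\underline{Step 4}: construction of $u$.
\medskip

Consider the Banach space of families $z=(z_t)_{t\in T}$ in $Z$ with finite norm $\sup_t\|z_t\|/a_t$. By (i) and (ii), the operator
$$(Az)_t=\sum_{t'\in T}\nu(t,t')\,z_{t'}$$
satisfies $\|A-I\|\leq1/2$ on this space. Choose vectors $w_t$ for the tree $T\cup\{\emptyset\}$ as in Lemma \ref{lemma:branch}, and put $z=A^{-1}w$. Then $\|z_t\|\leq2a_t$, so $v=\sum_{t\in T}h_tz_t$ is Lipschitz by Lemma \ref{lemma:bumps}.

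For $s\in T\cup\{\emptyset\}$, put
$$\xi_s=\sum_{t\in T}(E_s\tilde h_t)\,z_t.$$
The series converges absolutely, by \eqref{eq:sum} applied at each level. By construction,
\begin{equation}\label{eq:increments}
\xi_t-\xi_{t^-}=(Az)_t=w_t\qquad(t\in T).
\end{equation}

Let $p\in\overline{C_s}$. Every finite sum $\sum\pm\tilde h_t$ over nodes of $T$ of level $l$ is $4\cdot2^{-l}$-Lipschitz on $X$. So \eqref{eq:mean} gives
$$\sum_{t\in T\text{ of level }l}|E_s\tilde h_t-\tilde h_t(p)|\leq4\cdot2^{-l}\diam C_s.$$
At level $l$ we have $\|z_t\|\leq2^{2l+3}$. Summing over the levels, we obtain $\|\xi_s-\tilde v(p)\|\leq K\diam C_s$, where $K$ depends only on $r_\emptyset$.

Together with \eqref{eq:increments}, this shows that if $p$ is the limit point of a branch $\emptyset,s_1,s_2,\dots$ of the selected tree, then
$$\tilde v(p)=\xi_\emptyset+\sum_{k\geq1}w_{s_k}.$$
By Lemma \ref{lemma:branch}, $v(U)-v(V)\supseteq\xi_\emptyset+r_\emptyset^2B_Z$. Finally, take a real Lipschitz function $g$ equal to $1$ on $U$ and to $0$ on $V$. The map $u=r_\emptyset^{-2}(v-g\,\xi_\emptyset)$ has the required property.
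\end{proof}

As a by-product we obtain an infinite-dimensional analogue of the theorem of Keleti, M\'ath\'e and Zindulka \cite{KMZ} on Lipschitz maps onto cubes.

\begin{corollary}
A complete separable metric space either has the small ball property or admits a Lipschitz map onto the unit ball of every separable Banach space.
\end{corollary}

\begin{proof}
Suppose that $M$ fails the property, and fix $y\in M$. Countably many balls $U=\cB(x,d(x,y)/4)$, $x\neq y$, cover $M\setminus\{y\}$, so one of them fails it too. Apply Theorem \ref{theo:differences} with $V=\{y\}$, and compose $u-u(y)$ with the radial retraction onto $B_Z$.
\end{proof}

Uniform trees also give embeddings with no change of metric. Consider the following condition on a metric $d$.
\begin{enumerate}
\item[(C)] For every $t>0$ there is $c>0$ such that, whenever $d(x,y)\geq t$ and $z\in M$,
$$d(x,y)\leq d(x,z)+d(z,y)-c\min\{d(x,z),d(z,y),t\}.$$
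\end{enumerate}
Ultrametrics satisfy (C). So does $\omega\circ d$, for any metric $d$ and any continuous, increasing, strictly concave $\omega$ with $\omega(0)=0$.

To check the latter, it is enough to consider $t=\omega(2s)$ with $s>0$. Let $a\leq b$ be the two distances $d(x,z)$ and $d(z,y)$. Then $b\geq s$. Put $a'=\min\{a,s\}$. Concavity gives
$$\omega(a)+\omega(b)-\omega(a+b)\geq\omega(a')+\omega(s)-\omega(a'+s)\geq\Big(1-\frac{s\,\omega'_+(s)}{\omega(s)}\Big)\omega(a').$$
The factor in brackets is positive by strict concavity, and $\omega(a')\geq\frac12\min\{\omega(a),t\}$.

\begin{theorem}\label{theo:concave}
Let $M$ be a complete separable metric space that satisfies {\rm(C)} and fails the small ball property. Then $\SA(M)$ contains an isometric copy of every Banach space with separable dual.
\end{theorem}

\begin{proof}
Let $Y^*$ be separable, and take a uniform tree in $M$. Put $r=r_\emptyset$ and $\sigma=\inf_n r_{(n)}>0$. For each $n$, choose $y_n\in C_{(n,1)}$ and then delete the node $(n,1)$. In the remaining tree, choose $c_t\in C_t$ and vectors $w_t\in Y^*$ as in Lemma \ref{lemma:branch}. Put
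$$v=\sum_{|t|\geq2}h_t\,w_t,\qquad h_t=h_{c_t,r_{t^-}}.$$
By (T1), the functions attached to incomparable nodes are disjoint, and those attached to distinct comparable nodes have different levels. So $v$ is bounded and Lipschitz by Lemma \ref{lemma:bumps}. By (T1) again, $v$ vanishes on each ball $\cB(y_n,\sigma)$.

At the limit point of a branch, $h_t$ equals $1$ if $t$ lies on the branch and $0$ otherwise. Hence Lemma \ref{lemma:branch} gives
\begin{equation}\label{eq:onto}
v\big(\overline{C_{(n)}}\setminus\{y_n\}\big)\supseteq\sigma^2B_{Y^*}\qquad(n\in\N).
\end{equation}

Let $(\varphi_n)$ be dense in $B_{Y^*}$, and let $R$ be the radial retraction onto $B_{Y^*}$, which is $2$-Lipschitz. For $\eta>0$ define
\begin{gather*}
\Phi_n=R(\varphi_n+\eta v),\qquad g_n=\max\{0,\min\{d(\cdot,y_n),\,2r-d(\cdot,y_n)\}\},\\
u=\sum_n g_n\Phi_n.
\end{gather*}
We claim that $u$ is $1$-Lipschitz when $\eta$ is small. If $x$ and $x'$ lie in two different balls $B(y_n,2r)$, then $\|u(x)-u(x')\|\leq2r\leq d(x,x')$.

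Otherwise there is $n$ such that $u=g_n\Phi_n$ at both points. We may assume that $d(x,y_n)\geq d(x',y_n)$. Then
\begin{equation}\label{eq:twoterms}
\|u(x)-u(x')\|\leq d(x,y_n)-d(x',y_n)+g_n(x')\,\|\Phi_n(x)-\Phi_n(x')\|.
\end{equation}
If $d(x,y_n)\leq\sigma$, the last term vanishes and we are done. If not, put $\mu=\min\{d(x,x'),d(x',y_n),\sigma\}$. By (C) with $t=\sigma$,
$$d(x,y_n)-d(x',y_n)\leq d(x,x')-c\mu.$$
The last term of \eqref{eq:twoterms} is at most
$$2\eta\,\min\{d(x',y_n),r\}\,\min\{\operatorname{Lip}(v)\,d(x,x'),\,2\|v\|_\infty\}\leq K\eta\mu,$$
where $K$ depends only on $r$, $\sigma$ and $v$. So the claim holds for $\eta=c/K$.

Given $b\in S_{Y^*}$, choose $n$ with $\|b-\varphi_n\|\leq\eta\sigma^2$. By \eqref{eq:onto}, there is $x\in\overline{C_{(n)}}\setminus\{y_n\}$ with $\Phi_n(x)=b$. Since $d(x,y_n)\leq r$, we get $u(x)-u(y_n)=d(x,y_n)\,b$. Lemma \ref{lemma:embed}(1) completes the proof.
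\end{proof}

The small ball property is invariant under passing from $d$ to $\omega\circ d$. So if a complete separable $(M,d)$ fails it, Theorem \ref{theo:concave} applies to every H\"older metric $d^\theta$, $0<\theta<1$. It also applies to the metric $d+\varepsilon d/(1+d)$, which is $(1+\varepsilon)$-equivalent to $d$.

Two short lemmas remain. The first allows one metric to serve all spaces with separable dual.

\begin{lemma}\label{lemma:Z}
There is a separable Banach space $Z$ such that, whenever $Y^*$ is separable, some operator $Q\colon Z\to Y^*$ maps $B_Z$ onto $B_{Y^*}$.
\end{lemma}

\begin{proof}
Consider $\ell_1$ over the set of nonempty nodes, with unit vectors $e_t$. For $\alpha\in\N^\N$ put $z_\alpha=\sum_{k\geq1}2^{-k}e_{\alpha|k}$. The closed absolutely convex hull of all the vectors $z_\alpha$ and $e_t/2$ is the unit ball of an equivalent norm. Let $Z$ be the resulting space.

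Given $Y$, put $\varphi_\emptyset=0$ and choose recursively $\{\varphi_{s^\frown n}:n\in\N\}$ dense in $B_{Y^*}\cap\cB(\varphi_s,2^{-|s|})$. Define $Qe_t=2^{|t|}(\varphi_t-\varphi_{t^-})$. Then $\|Qe_t\|\leq2$ and $Qz_\alpha=\lim_k\varphi_{\alpha|k}\in B_{Y^*}$, so $Q(B_Z)\subseteq B_{Y^*}$. For each $\varphi\in B_{Y^*}$ we can choose $\alpha$ recursively so that $\|\varphi-\varphi_{\alpha|k}\|\leq2^{-k}$ for all $k$. Then $Qz_\alpha=\varphi$.
\end{proof}

The second is a standard construction; compare \cite{CDW,HN}.

\begin{lemma}\label{lemma:l1}
Let $M$ be infinite and complete. Let $\lambda$ be either $\aleph_0$ or a cardinal of uncountable cofinality with $\lambda\leq\dens M$. Then there is a metric $\rho$, bi-Lipschitz equivalent to $d$, such that every Banach space with a boundary of cardinality at most $\lambda$ embeds isometrically into $\SA(M,\rho)$.
\end{lemma}

\begin{proof}
We first find a point $o$, points $x_\gamma\neq o$ for $\gamma<\lambda$, and $0<c<1$ such that the balls $B(x_\gamma,c\,d_\gamma)$ are pairwise disjoint, where $d_\gamma=d(x_\gamma,o)$.

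This is clear if $M$ has a bounded subset of cardinality $\lambda$ that is $\delta$-separated for some $\delta>0$. Such a set exists when $\lambda$ has uncountable cofinality, since $M$ has a dense subset that is a countable union of bounded separated sets. If $\lambda=\aleph_0$ and there is no such set, then $M$ is unbounded or has a cluster point. In the first case take $d_{n+1}\geq4d_n$. In the second, let $o$ be a cluster point and take $d_{n+1}\leq d_n/4$. In both cases $c=1/2$ works.

Define $u\colon M\to\ell_1(\lambda)$ by $u=\sum_\gamma\max\{0,\,d_\gamma-d(\cdot,x_\gamma)/c\}\,e_\gamma$. This map is Lipschitz, and $u(x_\gamma)-u(o)=d_\gamma e_\gamma$. Apply Lemma \ref{lemma:embed}(2) with $S=\{e_\gamma:\gamma<\lambda\}$, letting $Q$ map $S$ onto the norm-one elements of the given boundary.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The hypotheses on $M$ do not change when $d$ is replaced by a bi-Lipschitz equivalent metric. So the necessity in all three cases follows from Lemma \ref{lemma:necessary} with $A=M\times M$. In (2) we also use (A), and in (3) we use that $|M|\leq\kappa^{\aleph_0}=\kappa$.

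The sufficiency in (1) follows from (B) and Lemma \ref{lemma:l1} with $\lambda=\aleph_0$. In (3) it follows from Lemma \ref{lemma:l1} with $\lambda=\kappa$, since $\kappa^{\aleph_0}=\kappa$ forces uncountable cofinality.

It remains to prove the sufficiency in (2). The complement of the diagonal in $M\times M$ fails the small ball property. Otherwise $M\setminus\{y\}$ would have it for each $y$, hence so would $M$, the diagonal, and finally $M\times M$. By separability, this complement is a countable union of sets
$$U\times V=\cB\big(x,d(x,y)/4\big)\times\cB\big(y,d(x,y)/4\big),\qquad x\neq y.$$
One of them fails the small ball property, and it satisfies the hypotheses of Theorem \ref{theo:differences}.

Let $Z$ be the space of Lemma \ref{lemma:Z}, and let $D=\sup\{d(x,y):x\in U,\ y\in V\}$. After rescaling, Theorem \ref{theo:differences} gives a Lipschitz map $u\colon M\to Z$ with $DB_Z\subseteq u(U)-u(V)$. So Lemma \ref{lemma:embed}(2) applies with $S=S_Z$ and yields a metric $\rho$ that does not depend on $Y$. If $Y^*$ is separable, the operator of Lemma \ref{lemma:Z} satisfies $\|Q\|\leq1$ and $Q(S_Z)\supseteq S_{Y^*}$. Hence $Y$ embeds isometrically into $\SA(M,\rho)$.
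\end{proof}

We can now answer the question of Kadets and Rold\'an.

\begin{corollary}\label{cor:question}
There is a complete metric space $M$ with the small ball property such that $\SA(M)$ contains an isometric copy of every Banach space with separable dual.
\end{corollary}

\begin{proof}
Completeness and the small ball property are bi-Lipschitz invariants. By the Main Theorem, it therefore suffices to find a complete space that has the property while its square does not. We use the classical device of alternating gaps; compare \cite{BK}.

Let $M$ be the set of strictly increasing sequences of integers $1=\alpha_0<\alpha_1<\cdots$. For $\alpha\neq\beta$, put $d(\alpha,\beta)=1/\alpha_{k-1}$, where $k$ is the first index at which they differ. This is a complete ultrametric. Fix $k$. The set of sequences with a given initial segment $(\alpha_0,\dots,\alpha_k)$ has diameter $1/\alpha_k\leq1/(k+1)$. For each $N$, only finitely many of these sets have $\alpha_k\leq N$. So $M$ has the small ball property.

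Let $\alpha[n]$ denote the first term of $\alpha$ that exceeds $n$. If $d(\alpha,\gamma)<1/n$, then $\alpha[n]=\gamma[n]$. Consider a sequence of closed balls in $M\times M$ whose radii lie in $(0,1)$ and tend to $0$. For each $n$, only finitely many have radius in $[\frac1{n+1},\frac1n)$. Choose an increasing $g\colon\N\to\N$ with $g(n)\geq n$ such that $\gamma[n],\gamma'[n]\leq g(n)$ for the centres $(\gamma,\gamma')$ of those balls. Put $t_0=1$, $t_{i+1}=g(t_i)+1$, and
$$\alpha=(1,t_1,t_3,t_5,\dots),\qquad\beta=(1,t_2,t_4,t_6,\dots).$$
If $t_i\leq n<t_{i+1}$, then one of $\alpha[n]$, $\beta[n]$ equals $t_{i+2}$, which exceeds $g(n)$. Hence $(\alpha,\beta)$ lies in none of the balls, and $M\times M$ fails the small ball property.
\end{proof}

For nonseparable spaces we obtain an exact threshold. Here $\mathfrak c$ is the cardinality of the continuum.

\begin{corollary}
For an infinite complete metric space $M$, the following are equivalent.
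\begin{enumerate}
\item $\dens M\geq\mathfrak c$.
\item Every Banach space of density at most $\mathfrak c$ is $M$-admissible.
\item $\ell_\infty$ is $M$-admissible.
\end{enumerate}
\end{corollary}

\begin{proof}
A Banach space of density at most $\mathfrak c$ has cardinality at most $\mathfrak c$, hence a boundary of that size. So (1) implies (2) by Lemma \ref{lemma:l1}. Clearly (2) implies (3).

Assume (3). By Lemma \ref{lemma:necessary}, some equivalent norm on $\ell_\infty$ has a boundary $B$ with a dense subset $B_0$ of cardinality at most $\dens M$. Regard functionals as measures on $\beta\N$, and let $A\subseteq\N$ be infinite. By (A), the restrictions to $\ell_\infty(A)$ of the elements of $B$ cannot all lie in $\ell_1(A)$. Hence $|b|(\overline A\setminus\N)>0$ for some $b\in B_0$. Now let $A$ run through an almost disjoint family of cardinality $\mathfrak c$. The sets $\overline A\setminus\N$ are pairwise disjoint, so each $b$ charges only countably many of them. Therefore $|B_0|\geq\mathfrak c$.
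\end{proof}

Under the continuum hypothesis, this completes the description of the separable admissible spaces for every infinite complete $M$. They are the isomorphically polyhedral ones, those with separable dual, or all of them.

\begin{remark}\label{rem:c0}
The change of metric in the Main Theorem cannot be omitted. The metric space $c_0$ fails the small ball property \cite{BK}, and yet every closed subspace of $\SA(c_0)$ is isomorphically polyhedral.

Indeed, let $f\neq0$ strongly attain its norm at $(x,y)$, and put $D=\|x-y\|$. Choose $n$ such that $|x_i|,|y_i|\leq D/3$ for $i>n$. Let $p$ and $q$ be the truncations of $(2x+y)/3$ and $(x+2y)/3$ to the first $n$ coordinates. Each of $\|x-p\|$, $\|p-q\|$ and $\|q-y\|$ is at most $D/3$, so $f$ strongly attains its norm at $(p,q)$. The finitely supported vectors form a $\sigma$-compact set, and Lemma \ref{lemma:necessary} applies.

By contrast, Theorem \ref{theo:concave} shows that for every $\varepsilon>0$ there is a $(1+\varepsilon)$-equivalent metric $\rho$ on $c_0$ for which $\SA(c_0,\rho)$ contains all spaces with separable dual. We do not know a description of the subspaces of $\SA(M,d)$ for an arbitrary fixed metric $d$. Nor do we know all the admissible spaces when the density $\kappa$ is uncountable and $\kappa<\kappa^{\aleph_0}$.
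\end{remark}

\end{document}
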